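\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

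\begin{document}

\title[A short proof of a bound on $p$-Brauer characters]
{A short proof of the Hung--Sambale--Tiep bound on $p$-Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with exactly one conjugacy class of non-trivial
$p$-elements. Hung, Sambale and Tiep showed that the principal $p$-block of $G$
has at least $p-1$ irreducible Brauer characters, unless $p=11$ and
$G/\bO_{p'}(G)\cong C_{11}^2\rtimes\SL(2,5)$, and they described the case of
equality. We give a short proof. For $p\le3$ it comes down to counting zeros of
characters, and no classification theorem is needed. For $p\ge5$ the groups of
Lie type in non-defining characteristic are treated together, by counting the
mirrors of a reflection group.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, let $k(G)$, $k_p(G)$ and $k_{p'}(G)$ be
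the numbers of conjugacy classes of all elements, of $p$-elements and of
$p$-regular elements of $G$. We write $B_0=B_0(G)$ for the principal $p$-block,
and $k(B_0)$ and $l(B_0)$ for its numbers of irreducible ordinary and Brauer
characters. Throughout, $P$ is a Sylow $p$-subgroup of $G$.

A group of order divisible by $p$ cannot have both few classes of $p$-elements
and few $p$-regular classes, see \cite{HM}. In the extreme case $k_p(G)=2$, Hung,
Sambale and Tiep \cite{HST} found the sharp bound.

\begin{theorem}\label{thm:classes}
Suppose that $k_p(G)=2$. Then $k_{p'}(G)\ge p$, except in the following cases:
\begin{enumerate}[\rm(i)]
\item $G$ is the Frobenius group $C_p\rtimes C_{p-1}$, and $k_{p'}(G)=p-1$.
\item $p=11$, $G$ is the Frobenius group $C_{11}^2\rtimes\SL(2,5)$, and
$k_{p'}(G)=9$.
\end{enumerate}
\end{theorem}

Their main result finds these Brauer characters in the principal block.

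\begin{theorem}\label{thm:main}
Suppose that $k_p(G)=2$. Then $l(B_0)\ge p$, except in the following cases:
\begin{enumerate}[\rm(i)]
\item $\bN_G(P)/\bO_{p'}(\bN_G(P))$ is the Frobenius group $C_p\rtimes C_{p-1}$,
and $l(B_0)=p-1$.
\item $p=11$, $G/\bO_{p'}(G)$ is the Frobenius group $C_{11}^2\rtimes\SL(2,5)$,
and $l(B_0)=9$.
\end{enumerate}
\end{theorem}

By Brauer's formula for $k(B_0)$, the hypothesis holds whenever
$k(B_0)-l(B_0)=1$. Our purpose is to give a short proof of both theorems.

The proof in \cite{HST} begins with the classification of the non-abelian Sylow
subgroups that can occur \cite{KNST}. It then goes through the Lie types, using
the invariance and extendibility of unipotent characters and several
$3$-decomposition matrices, and it settles some $p$-solvable cases by computer. A
second route has been opened by the preprint \cite{OAI}, which gives a proof of
the blockwise Alperin weight conjecture. As explained in \cite[\S3]{HST}, that
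conjecture reduces the numerical bound to $p$-solvable groups. However,
\cite{OAI} rests on a long study of covers of genus one curves over imperfect and
valued fields, and the reduction describes only $\bN_G(P)$, not $G$, in
case~(ii). We use none of the results listed in this paragraph.

Two arguments take their place. The first is elementary.

\begin{theorem}\label{thm:singular}
Let $G$ be any finite group of order divisible by $p$. If $l(B_0)\le2$, then the
proportion of $p$-singular elements in $G$ is at least $1/(l(B_0)+1)$.
\end{theorem}

If $k_p(G)=2$ and $|P|>p$, this proportion is less than $1/p$. That disposes of
$p\le3$, and with it of most of the irregular cases in \cite{HST}.

The second argument concerns groups of Lie type. Here a relative Weyl group acts
as a reflection group on an elementary abelian $p$-subgroup $V$. If all
non-trivial $p$-elements are conjugate, then \emph{every} hyperplane of $V$ is a
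mirror. This forces $|P|=p^2$ and $p\le 11$, and leaves seven reflection groups.
Their orders and class numbers are enough to finish.

For $p\ge5$ we still rely on the classification of finite simple groups, and on
known character tables for nine pairs $(S,p)$ with $S$ sporadic or the Tits
group. From \cite{HST} we keep the reduction to almost simple groups, the appeal
to Passman's theorem, and the idea of counting Brauer characters through the
relative Weyl group and the subgroup $S\bC_G(P)$. That Sylow automizers act as
reflection groups is due to Brou\'e, Malle and Michel \cite{BMM}; see also
\cite{Rou2}. The averaging in the proof of Theorem~\ref{thm:singular} goes back
to Burnside. The closest earlier results that we know are Belonogov's theorem
that $k(B_0)=3$ implies $|P|=3$ (see \cite{KS}) and the study in \cite{PZ} of
characters that are constant on $p$-singular elements.

Section~\ref{sec:solvable} supplies the count needed for $p$-solvable groups, and
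Section~\ref{sec:small} deals with $p\le3$. In Section~\ref{sec:reduction} we
reduce Theorem~\ref{thm:main} to groups of Lie type, which are the subject of
Section~\ref{sec:Lie}. Theorem~\ref{thm:classes} is deduced in
Section~\ref{sec:classes}.

\section{\texorpdfstring{$p$}{p}-Solvable groups}\label{sec:solvable}

Let $E\le\GL(n,p)$ be a $p'$-group that is transitive on the non-zero vectors. By
Passman's theorem \cite[Theorem~I]{Pas}, $E$ is conjugate into $\GammaL(1,p^n)$
unless $n=2$ or $p^n=3^4$. For $n=2$ we use Dickson's theorem
\cite[Proposition~16]{Ser}: a $p'$-subgroup of $\GL(2,p)$ is conjugate into the
monomial group or into $\GammaL(1,p^2)$, or its image in $\PGL(2,p)$ is $\Al_4$,
$\Sy_4$ or $\Al_5$.

\begin{proposition}\label{prop:linear}
Let $E$ be as above, with $p\ge5$ and $n\ge2$. Then $k(E)\ge p$, unless
$p^n=11^2$ and $E\cong\SL(2,5)$, in which case $k(E)=9$.
\end{proposition}

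\begin{proof}
Note that $p^n-1$ divides $|E|$. Assume first that $E\le\GammaL(1,p^n)$. Put
$A:=E\cap\FF_{p^n}^\times$ and $m:=|E:A|$, and write $E=A\langle t\rangle$. Then
$|\FF_{p^n}^\times:A|\le m$, so $|A\cap\FF_p^\times|\ge(p-1)/m$. The endomorphism
$a\mapsto[a,t]$ of $A$ has image $E'$, and its kernel contains
$A\cap\FF_p^\times$. Hence $|E:E'|\ge p-1$. If $E$ is non-abelian, it also has a
non-linear irreducible character. If $E$ is abelian, then $k(E)\ge p^n-1$. In
both cases $k(E)\ge p$.

Since the monomial group is not transitive, we may now assume that $n=2$ and that
the image $\overline E$ of $E$ in $\PGL(2,p)$ is $\Al_4$, $\Sy_4$ or $\Al_5$. The
preimage $\widetilde E$ of $\overline E$ in $\SL(2,\overline{\FF}_p)$ is the binary
polyhedral group of order $24$, $48$ or $120$, with $7$, $8$ or $9$ classes. The
commutator of two matrices depends only on their projective images. So $E$ and
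$\widetilde E$ have the same derived subgroup and the same proportion of
commuting pairs. The latter means that
\[
\frac{k(E)}{|E|}=\frac{k(\widetilde E)}{|\widetilde E|}
=\frac{7}{24},\quad\frac16\quad\text{or}\quad\frac{3}{40}.
\]
As $-1\in E'$, we have $|E|\ge|\widetilde E|$ and $k(E)\ge7$, which settles
$p\le7$. For $p\ge17$ we have $k(E)\ge\frac3{40}(p^2-1)>p$. The prime $13$ does
not occur, because $p+1$ divides $|\overline E|$. For $p=11$, the order of $E$ is
a multiple of $120$. Thus $k(E)\ge18$ unless $|E|=120$ and
$\overline E\cong\Al_5$, and then $E=E'=\widetilde E\cong\SL(2,5)$.
\end{proof}

\section{The primes 2 and 3}\label{sec:small}

Let $G^0$ be the set of $p$-regular elements of $G$, let $\mu:=1-|G^0|/|G|$, and
put $[\alpha,\beta]^0:=|G|^{-1}\sum_{g\in G^0}\alpha(g)\overline{\beta(g)}$. We
need two standard facts \cite[Chapters~2 and~3]{Nav}. The matrix of the numbers
$[\chi,\psi]^0$ for $\chi,\psi\in\Irr(B_0)$ is $D(D^tD)^{-1}D^t$, where $D$ is the
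decomposition matrix of $B_0$. Taking traces,
\begin{equation}\label{eq:trace}
\sum_{\chi\in\Irr(B_0)}[\chi,\chi]^0=l(B_0).
\end{equation}
Also, by block orthogonality,
\begin{equation}\label{eq:orth}
\sum_{\chi\in\Irr(B_0)}\chi(g)\overline{\chi(h)}=0
\qquad(g\in G^0,\ h\in G\setminus G^0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
For $g\in G^0$, let $\nu(g)$ be the number of $\chi\in\Irr(B_0)$ with
$\chi(g)\ne0$. Since $1_G\in\Irr(B_0)$, equation \eqref{eq:orth} gives
$\nu(g)\ge2$. For fixed $\chi$, the product of the non-zero numbers
$|\chi(g)|^2$ with $g\in G^0$ is Galois invariant, hence a positive integer. So
their arithmetic mean is at least $1$, and \eqref{eq:trace} yields
\[
l(B_0)|G|\ge\sum_{g\in G^0}\nu(g)\ge2|G^0|.
\]
If $l(B_0)=1$, then $\mu\ge1/2$, as claimed.

Now let $l(B_0)=2$, and suppose that $\mu<1/3$. Then $3|G^0|>2|G|$, so $\nu(g)=2$
for some $g\in G^0$. Let $\chi$ be the non-trivial character in $\Irr(B_0)$ with
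$\chi(g)\ne0$. By \eqref{eq:orth},
\[
1+\chi(g)\overline{\chi(h)}=0\qquad\text{for all }h\in G\setminus G^0.
\]
Thus $\chi$ is constant on $G\setminus G^0$. The constant is Galois invariant, so
it is an integer. As $\chi(g)$ is an algebraic integer, it follows that
$\chi(g)=\epsilon\in\{\pm1\}$ and that $\chi=-\epsilon$ on $G\setminus G^0$. The
function $f:=1_G-\epsilon\chi$ has norm $2$, vanishes at $g$, and equals $2$ on
$G\setminus G^0$. Therefore
\[
[1_G,1_G]^0=[\chi,\chi]^0=1-\mu,\qquad[f,f]^0=2-4\mu>0.
\]

The restrictions to $G^0$ of the characters in $\Irr(B_0)$ span a space of
dimension $2$, and they are linearly dependent by \eqref{eq:orth}. So there is a
third character $\psi\in\Irr(B_0)$, and $\psi(g)=0$. The functions in this space
that vanish at $g$ form a line. Hence $\psi=cf$ on $G^0$, where $c=\psi(1)/f(1)$
is a non-zero rational number.

We claim that $|c|\ge1$. If $\chi$ is non-linear, then $\chi(y)=0$ for some $y$ by
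Burnside's theorem \cite[Theorem~3.15]{Isa}. Here $y\in G^0$, so $c=\psi(y)$ is an
integer. If $\chi$ is linear, then $|f(1)|\le2$, while $\psi(1)\ge2$ because $\psi$
has a zero. This proves the claim.

The contributions of $1_G$, $\chi$ and $\psi$ to \eqref{eq:trace} now give
\[
2\ge2(1-\mu)+c^2(2-4\mu)\ge4-6\mu,
\]
contrary to $\mu<1/3$.
\end{proof}

\begin{corollary}\label{cor:small}
If $p\le3$, $k_p(G)=2$ and $|P|>p$, then $l(B_0)\ge p$.
\end{corollary}

\begin{proof}
Let $x\in\bZ(P)$ have order $p$, and put $C:=\bC_G(x)$. Sorting the $p$-singular
elements by their $p$-parts, we find that there are $|G:C||C^0|$ of them. The sets
$x^iC^0$ with $0\le i<p$ are disjoint subsets of $C$, and they miss
$P\setminus\langle x\rangle$. So $\mu=|C^0|/|C|<1/p$, and
Theorem~\ref{thm:singular} excludes $l(B_0)\le p-1$.
\end{proof}

\section{Reduction for Theorem \ref{thm:main}}\label{sec:reduction}

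\begin{lemma}\label{lem:structure}
Suppose that $k_p(G)=2$ and $\bO_{p'}(G)=1$. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $G=P\rtimes E$, where $P$ is elementary abelian and $E$ acts faithfully and
transitively on $P\setminus\{1\}$.
\item $G$ is almost simple, and its socle $S$ contains $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-trivial normal subgroup has order divisible by $p$, so it contains all
$p$-elements. Thus $G$ has a unique minimal normal subgroup $S$, and $P\le S$. If
$S$ is abelian, then $S=P$ and $\bC_G(P)=P\times\bO_{p'}(\bC_G(P))=P$, which gives
(i). Otherwise $\bC_G(S)=1$. Moreover $S$ is simple, since an element of one
simple factor is not conjugate to an element with two non-trivial components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|P|=p$, then $\bN_G(P)/\bC_G(P)\cong C_{p-1}$ and
$\bC_G(P)=P\times\bO_{p'}(\bN_G(P))$. Brauer's theory of blocks of defect one
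\cite[Chapter~11]{Nav} gives $l(B_0)=|\bN_G(P):\bC_G(P)|=p-1$, and we are in
case~(i).

So let $|P|>p$. By Corollary~\ref{cor:small} we may assume that $p\ge5$. Factoring
out $\bO_{p'}(G)$ changes neither $k_p(G)$ nor $l(B_0)$, so we may also assume
that Lemma~\ref{lem:structure} applies. If $G=P\rtimes E$, then $G$ has only one
block and $l(B_0)=k(E)$. We are then done by Proposition~\ref{prop:linear}. In its
exceptional case $|E|=|P|-1$, so $G$ is a Frobenius group.

It remains to prove that $l(B_0)\ge p$ when $G$ is almost simple with socle $S$.
Each member of $\IBr(B_0(S))$ lies under a member of $\IBr(B_0)$
\cite[Theorem~9.4]{Nav}. Hence $l(B_0)$ is at least the number of $G$-orbits on
$\IBr(B_0(S))$.

If $S=\Al_m$, then $m\ge2p\ge10$ and $G\le\Sy_m$. A $p$-cycle is then not
conjugate to a product of two disjoint $p$-cycles, against the hypothesis.

Let $S$ be sporadic or the Tits group. The class lists in \cite{Atl} leave the
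following pairs $(S,p)$:
\[
\begin{array}{c|ccccccccc}
S&{}^2F_4(2)'&He&Fi_{22}&Fi_{23}&Fi_{24}'&Th&Th&B&M\\\hline
p&5&5&5&5&5&5&7&7&11\\
l(B_0(S))&14&14&16&16&16&20&24&24&45
\end{array}
\]
The known values in the last row are determined by the ordinary character tables
in \cite{Atl}; see also \cite{Rou1,Noe} for the sporadic groups with $P$ abelian.
Since $|G:S|\le2$ and $l(B_0(S))\ge2p$, there are at least $p$ orbits.

The groups of Lie type are covered by Propositions~\ref{prop:defining}
and~\ref{prop:cross} below.
\end{proof}

\section{Almost simple groups of Lie type}\label{sec:Lie}

In this section $p\ge5$, $k_p(G)=2$, $|P|>p$, and $G$ is almost simple with socle
$S\ge P$ of Lie type, other than the Tits group. Write $S=L/\bZ(L)$ with
$L=\GC^F$, where $\GC$ is a simple, simply connected algebraic group and $F$ is a
Steinberg endomorphism. Every automorphism of $S$ is induced by a bijective
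endomorphism of $\GC$ that commutes with $F$ \cite[\S2.5]{GLS}.

\begin{proposition}\label{prop:defining}
If $\GC$ has characteristic $p$, then $l(B_0)\ge p$.
\end{proposition}

\begin{proof}
If $\GC$ has rank at least $2$, then $L$ contains a regular unipotent element and
a long root element, and the latter is not regular. Bijective endomorphisms
preserve regularity, so these give two classes of non-trivial $p$-elements of $G$.

Hence $S=\PSL(2,p^n)$ with $n\ge2$. For $1\le a\le p$, let $M_a$ be the
$(a-1)$th symmetric power of the natural module of $L$. By Steinberg's tensor
product theorem, the product of $M_a$ with the Frobenius twist of $M_b$ is simple,
of dimension $ab$. It is a module for $S$ when $a+b$ is even. Take $b=1$ for odd
$a$, and $b=2$ for even $a$. We obtain $p$ simple modules for $S$ whose dimensions
are distinct and less than $p^2$. All simple modules for $S$ except the Steinberg
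module lie in $B_0(S)$ \cite[\S8.5]{Hum}. So $G$ has at least $p$ orbits on
$\IBr(B_0(S))$.
\end{proof}

From now on the characteristic of $\GC$ is not $p$. Suppose that $p$ divides
$|\bZ(L)|$. Then $L$ is $\SL(m,q)$ or $\SU(m,q)$ with $p\mid m$, and for $\alpha$
of order $p$ it contains
\[
\diag(\alpha,\alpha^{-1},1,\dots,1)\quad\text{and}\quad
\diag(\alpha,\alpha^{-1},\alpha,\alpha^{-1},1,\dots,1).
\]
As $m\ge5$, their largest eigenspaces have different dimensions, so their images
in $S$ are not conjugate in $G$. Therefore $p\nmid|\bZ(L)|$, and we identify
$p$-subgroups of $L$ with their images in $S$.

Let $q$ be the parameter of $(\GC,F)$, let $d$ be its order modulo $p$, and let
$\TC$ be a Sylow $\Phi_d$-torus of $\GC$. For the Suzuki and Ree groups, $\Phi_d$
is replaced as usual by the cyclotomic factor of the order polynomial over
$\QQ(\sqrt2)$ or $\QQ(\sqrt3)$ that corresponds to $p$. Put
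\[
V:=\{t\in\TC^F:t^p=1\}\cong\FF_p^n,\qquad W:=\bN_L(\TC)/\bC_L(\TC).
\]
We use the following standard results.

\begin{enumerate}[\rm(A)]
\item The Sylow $\Phi_d$-tori of an $F$-stable connected reductive subgroup
$\mathcal H\le\GC$ are conjugate under $\mathcal H^F$. Bijective endomorphisms of
$\GC$ that commute with $F$ permute the Sylow $\Phi_d$-tori of $\GC$. If
$p\nmid|W|$, then $\TC^F$ contains a Sylow $p$-subgroup of $L$. See \cite{BM,EM}.

\item The group $W$ acts faithfully on $V$. This action is the reduction modulo
$p$ of a faithful representation $W\to\GL(n,\ZZ_p)$ as an irreducible reflection
group. For classical types, $W$ is $\Sy_{n+1}$, $G(m,1,n)$ or $G(m,2,n)$, with
$2\le m\le p-1$. For exceptional types and $n\ge2$, it is one of
\begin{align*}
&G(6,6,2),\ G(8,8,2),\ G_4,\ G_5,\ G_8,\ G_9,\ G_{10},\ G_{12},\ G_{16}&&(n=2),\\
&G_{25},\ G_{26}&&(n=3),\\
&G_{28},\ G_{31},\ G_{32},\ G_{35},\ G_{36},\ G_{37}&&(n\ge4).
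\end{align*}
See \cite{BM,EM} and \cite[\S3 and Table~3]{BMM}. For the Shephard--Todd notation
and the numerical data on these groups, see \cite{LT}.

\item If $n=2$, then $l(B_0(S))=k(W)$. Indeed, $p$ is then good for $\GC$, since
$n\ge4$ for $E_8$ and $p=5$. The unipotent characters in $B_0(L)$ are in bijection
with $\Irr(W)$ by \cite[Theorem~3.2]{BMM} and \cite[Theorem~4.4]{CE}, and they form
a basic set by \cite[Theorem~A]{Gec}. For ${}^2F_4$, see \cite{Him}.
\end{enumerate}

By a \emph{mirror} of $W$ we mean the hyperplane of $\QQ_p^n$ fixed by one of its
reflections. Put $E:=\bN_G(V)/\bC_G(V)\le\GL(V)$.

\begin{lemma}\label{lem:mirrors}
The group $E$ is transitive on $V\setminus\{1\}$, and its normal subgroup
$\bN_S(V)/\bC_S(V)$ equals $W$. Moreover, $V$ is a Sylow $p$-subgroup of $G$ of
order $p^2$, and $W$ has exactly $p+1$ mirrors, which form $W$-orbits of equal
length.
\end{lemma}

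\begin{proof}
Let $\sigma$ be a bijective endomorphism of $\GC$ that commutes with $F$ and
induces an element of $G$. Suppose that $U\le V$ and $\sigma(U)\le V$. Then $\TC$
and $\sigma(\TC)$ are Sylow $\Phi_d$-tori of the reductive group
$\bC_{\GC}(\sigma(U))^\circ$. By (A), after composing $\sigma$ with conjugation by
an element of $\bC_L(\sigma(U))$, we have $\sigma(\TC)=\TC$ and hence
$\sigma(V)=V$. The case $|U|=p$ shows that $E$ is transitive. The case where $U=V$
and $\sigma$ is conjugation by an element of $L$ shows that
$\bN_S(V)/\bC_S(V)=W$.

Each element of $E$ has equally many fixed points on $V$ and on its dual. So $E$
is transitive on the hyperplanes of $V$ as well. A reflection in $\GL(n,\ZZ_p)$ has
order dividing $p-1$, and a $p'$-subgroup of $W$ has fixed spaces of the same
dimension on $\QQ_p^n$ and on $V$. Hence the reflections of $W$ are exactly its
$p'$-elements whose fixed space in $V$ is a hyperplane, and $E$ permutes them. It
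follows that \emph{every hyperplane of $V$ is the reduction of a mirror}.

Suppose that $n\ge3$. Then $W$ has more than $p^{n-1}$ mirrors. But for classical
types it has at most
\[
n+(p-1)\binom n2\le p\binom n2\le p^{n-1}.
\]
For exceptional types it has at most $21<5^2$ mirrors if $n=3$, and at most
$120<5^3$ if $n\ge4$. Thus $n\le2$.

Now $W$ is a $p'$-group, as $\GL(2,\QQ_p)$ has no element of order $p\ge5$. Since
$P$ has exponent $p$, it follows from (A) that $V$ is a Sylow $p$-subgroup, and so
$n=2$. Two reflections with different mirrors generate a $p'$-group with no
non-zero fixed vector, so different mirrors have different reductions. The mirrors
therefore correspond to the $p+1$ lines of $V$. The $W$-orbits on these lines have
equal length because $W$ is normal in the transitive group $E$.
\end{proof}

\begin{proposition}\label{prop:cross}
If the characteristic of $\GC$ is not $p$, then $l(B_0)\ge p$.
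\end{proposition}

\begin{proof}
We take $P=V$, so that $E$ is a $p'$-subgroup of $\GL(2,p)$. Put $H:=S\bC_G(P)$. By
the Frattini argument, $H\unlhd G$ and $X:=G/H\cong E/W$.

Since $p\nmid|H:S|$ and $H=S\bC_H(P)$, the blocks $B_0(H)$ and $B_0(S)$ are
isomorphic by the Alperin--Dade theorem \cite{Alp,Dad}. So $l(B_0(H))=k(W)$ by (C).
Since $\bC_G(P)\le H$, the only block of $G$ that covers $B_0(H)$ is $B_0$
\cite[Theorem~9.19 and Lemma~9.20]{Nav}. There are $k(X)$ irreducible Brauer
characters of $G$ over the trivial one of $H$, and at least one over each other
$X$-orbit on $\IBr(B_0(H))$. Hence
\begin{equation}\label{eq:clifford}
l(B_0)\ge k(X)+\frac{k(W)-1}{|X|}.
\end{equation}

The groups of rank $2$ in (B) have the following orbit lengths on their mirrors:
\[
\begin{array}{ccccc}
\Sy_3&G(m,1,2)&G(m,2,2)&G(6,6,2)&G(8,8,2)\\\hline
3&2,m&2,\frac m2,\frac m2&3,3&4,4
\end{array}
\]
\[
\begin{array}{ccccccc}
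G_4&G_5&G_8&G_9&G_{10}&G_{12}&G_{16}\\\hline
4&4,4&6&6,12&6,8&12&12
\end{array}
\]
By Lemma~\ref{lem:mirrors}, the lengths are equal and add up to $p+1\ge6$. Seven
groups pass this test.

Two of them, $G(6,6,2)$ and $G(8,8,2)$, are dihedral of order $2(p+1)$. In these
cases $E$ normalizes an irreducible cyclic group of order $p+1$, so
$E\le\GammaL(1,p^2)$. As $E$ is transitive and every vector is fixed by a
reflection, $|E|\ge2(p^2-1)$. Hence $E=\GammaL(1,p^2)=W\FF_{p^2}^\times$ and
$X\cong C_{p-1}$. Now \eqref{eq:clifford} gives $l(B_0)>p-1$.

For the other five we use that $|E|$ divides $|\GL(2,p)|_{p'}=(p-1)(p^2-1)$:
\[
\begin{array}{c|ccccc}
W&G(4,2,2)&G_8&G_5&G_{16}&G_{12}\\\hline
p&5&5&7&11&11\\
|W|&16&96&72&600&48\\
k(W)&10&16&21&45&8\\
|X|\text{ divides}&6&1&4&2&25
\end{array}
\]
In the first four columns, the right side of \eqref{eq:clifford} is at least
$9/2$, $16$, $9$ and $24$ respectively, which exceeds $p-1$. In the last column
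$120$ divides $|E|$, so $|X|$ is $5$ or $25$. If $|X|=25$, then
$l(B_0)\ge k(X)=25$. If $|X|=5$, then $X$ fixes at least three of the eight members
of $\IBr(B_0(H))$. Each of these has five extensions to $G$, so $l(B_0)\ge15$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. We note that the column
$G(4,2,2)$ does occur: triality fuses the three classes of elements of order $5$
in $\Omega_8^+(2)$. The argument for orthogonal groups in the arXiv version of
\cite{HST} passes over this case.

\section{Proof of Theorem \ref{thm:classes}}\label{sec:classes}

Suppose that $k_p(G)=2$ and $k_{p'}(G)<p$. Then $l(B_0)<p$, so we are in one of the
two exceptional cases of Theorem~\ref{thm:main}. Put $N:=\bO_{p'}(G)$.

In case (i), $l(B_0)=k_{p'}(G)=p-1$, so $B_0$ is the only block and $N=1$. If $P$
is normal, then $G\cong C_p\rtimes C_{p-1}$. Otherwise, by
Lemma~\ref{lem:structure}, $G$ is almost simple and $p$ divides the order of its
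socle $S$. Then $|G|$ has at least three prime divisors, so $p-1=k_{p'}(G)\ge3$.
For $p\ge5$, every non-abelian simple group has a $p$-block of defect zero
\cite[Corollary~2]{GO}. A block of $G$ that covers such a block of $S$ is not
principal, a contradiction.

In case (ii), $p=11$ and $G/N=K\rtimes\SL(2,5)$ with $K\cong C_{11}^2$. We must
show that $N=1$, so suppose not. Nine irreducible Brauer characters of $G$ come
from $G/N$. As $k_{p'}(G)\le10$, there is exactly one more. Thus $G$ is transitive
on $\Irr(N)\setminus\{1_N\}$. By Brauer's permutation lemma, all non-trivial
elements of $N$ are conjugate in $G$, so $N$ is elementary abelian.

Let $1_N\ne\theta\in\Irr(N)$, with stabilizer $T$ in $G$. For primes other than
$11$, the Sylow subgroups of $T/N$ are cyclic or quaternion, so their Schur
multipliers are trivial. Hence $\theta$ extends to a Brauer character of $T$
\cite[Theorem~8.29]{Nav}. By the theorems of Gallagher and Clifford, exactly
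$k_{p'}(T/N)$ irreducible Brauer characters of $G$ lie over $\theta$. This number
is $1$, so $T/N\le K$.

It follows that no involution of $G/N$ fixes a non-trivial element of $\Irr(N)$.
So every involution inverts $\Irr(N)$. Each element of $K$ is a product of two
involutions, and therefore acts trivially. Thus $T/N=K$ and $|N|=1+|G:T|=121$,
which is impossible for an $11'$-group. \qed

\end{document}
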